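# Chaotic random attractors of arbitrarily large dimension for the 3D viscous primitive equations driven by fractional noises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamics inside the random attractor of the 3D viscous primitive equations (PEs) in a box, with small additive fractional noise of Hurst index $H\in[\frac12,1)$ acting on all modes. For every $m$ we find a basin and a steady force for which every stationary solution has $m$ positive Lyapunov exponents and the random attractor has dimension at least $m$. The main tool holds for every smooth force. If $\sigma$ is the noise intensity, the mean of the $k$-th Lyapunov exponent differs from the mean of the $k$-th finite-time exponent at time $T$ by at most $C_kT^{-1}\log^3(eT/\sigma)$. It follows that uniform instability of the deterministic equations survives small Gaussian noise, although the noise is unbounded. The proof does not use the Markov property.

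*Keywords:* primitive equations, fractional noise, random attractor, Lyapunov exponents.

*Mathematics Subject Classification:* 60H15, 35Q35, 37H15, 37L30.

## 1 Introduction

We are interested in whether the stochastic PEs are chaotic. In the box $(0,\ell)^2\times(0,\pi)$, with coordinates $(x,z)$, consider
$$
\begin{aligned}
&\partial_tv+u\cdot\nabla v+\nabla_hp-\Delta v=f+\sigma\dot W^H_1,\\
&\partial_zp=2\theta,\qquad \operatorname{div}u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\varrho w-\Delta\theta=Q+\sigma\dot W_2^H .
\end{aligned}\tag{1.1}
$$
Here $u=(v,w)$ is the velocity, $v$ is its horizontal part, $\nabla_h$ is the horizontal gradient, and $\nabla,\Delta$ are three-dimensional. The temperature is $2\varrho(\pi-z)+2\theta$, so $\varrho\in\mathbb R$ measures the heating from below. The force $G=(f,Q)$ is independent of time, and $W^H=(W_1^H,W_2^H)$ is a fractional Wiener process. The boundary conditions are
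$$
\begin{aligned}
&\partial_zv=0,\quad w=0,\quad\theta=0&&\text{on the top and the bottom},\\
&v\cdot\vec n=0,\quad\partial_{\vec n}v\times\vec n=0,\quad\partial_{\vec n}\theta=0&&\text{on the side walls}.
\end{aligned}\tag{1.2}
$$

The mathematical theory of the PEs goes back to Lions, Temam and Wang [LTW]. Cao and Titi [CT] proved global strong well-posedness, and Ju [J] constructed the global attractor. With noise, Guo and Huang [GH] obtained an attractor in the weak topology. Zhou [Z] obtained a compact random attractor for fractional noise, which models the memory of unresolved scales. For white noise, invariant measures were constructed in [GKVZ], and unique ergodicity was proved in [A] and [LiLL].

These results leave open whether the random attractor contains more than one point. Additive noise can collapse a large attractor to a single trajectory [BBY]. Sensitive dependence on initial data requires positive Lyapunov exponents.

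Positivity of the top exponent is known for some finite-dimensional stochastic models, including Galerkin truncations of the Navier–Stokes equations [BBP, BP]. For the full 2D Navier–Stokes equations, Hairer, Punshon-Smith, Rosati and Yi [HPRY] proved that the top exponent is larger than $-\infty$. The projective process was shown to be uniquely ergodic in [PR, LLL]. Punshon-Smith and Rosati [PR] describe positivity as widely open for SPDEs. They also raise the problem of convergence rates for finite-time exponents. All these works are Markovian; for fractional noise, finite-time exponents near a bifurcation are studied in [BB]. Without noise, Vakulenko [V] realized hyperbolic dynamics in the Boussinesq system, and [NS] constructs transverse homoclinic orbits for the Navier–Stokes equations. Such local structures do not by themselves decide the stochastic problem, because Gaussian noise drives the solution out of every bounded set.

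In this article we obtain arbitrarily many positive exponents for the PEs, and a rate of convergence of the mean finite-time exponents for the whole Lyapunov spectrum. There are three difficulties.

The first is that Lyapunov exponents are in general unstable under rare large perturbations. One excursion may turn the expanding directions into contracting ones. We show that two pieces of trajectory can be glued with only a polylogarithmic loss in the logarithm of the volume growth. Gluing by noise is an idea from the theory of linear cocycles [LY, FGQ], where independent noise is added to the operators themselves. Here the noise acts only on the solution, and it has memory. We use a feedback control and Girsanov's theorem, as in coupling arguments [GMR, Ha], to change the solution on one time interval without changing its past or future. The change is holomorphic in its parameters. Cartan's lemma then transfers a lower bound from one large deformation to most very small ones.

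The second difficulty is to find the large deformation. We prove that the linearized PEs can make any two $m$-planes of frequency $N$ non-orthogonal, with a loss polynomial in $N$. The transfer from high to low frequencies used here is also the mechanism of [HPRY].

The third difficulty is to find a force for which *every* recurrent deterministic motion is unstable. We work at the onset of convection, where the energy identity confines the entire attractor to a center manifold. There we combine an amplitude equation of the type in [SLB] with the realization of vector fields in the spirit of Poláčik [P] and Vakulenko [V].

Section 2 contains the preliminaries. The results are stated in Section 3 and proved in Section 4. The a priori estimates are in Section 5. Constants $c,C>0$ may change from line to line. They may depend on $\ell,\varrho,G,H$, the noise coefficients and the dimension of the planes considered, but never on $\sigma$ or on the stationary solution.

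## 2 Preliminaries

We extend all fields by reflection to the torus $(\mathbb R/2\ell\mathbb Z)^2\times\mathbb R/2\pi\mathbb Z$. Thus $v_i$ is odd in $x_i$, $w$ and $\theta$ are odd in $z$, and all other parities are even. Spatial integrals are averages over the torus.

Let $\mathcal H$ be the space of $U=(v,\theta)\in L^2$ with these parities for which the vertical mean of $v$ is divergence free. Let $\mathsf P$ be the orthogonal projection onto $\mathcal H$, and $\|\cdot\|$ the norm. The operator $A=-\Delta$ has an orthonormal basis of eigenfunctions $e_j\in\mathcal H$ with nondecreasing eigenvalues $\alpha_j>0$. The space $\mathcal H^s$ has norm $\|U\|_s=\|(1+A)^{s/2}U\|$. Our phase space is $\mathcal H^4$, and $G\in\bigcap_s\mathcal H^s$.

Let $\partial_z^{-1}$ invert $\partial_z$ on nonzero vertical frequencies and vanish on the others. For $\xi=(v_\xi,\theta_\xi)$ put $w_\xi=-\partial_z^{-1}\operatorname{div}_hv_\xi$, $u_\xi=(v_\xi,w_\xi)$, and
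$$
\mathcal L\xi=A\xi+(2\nabla_h\partial_z^{-1}\theta_\xi,\,-\varrho w_\xi),\qquad B(\xi,\eta)=\mathsf P(u_\xi\cdot\nabla\eta),\qquad B_\varphi\xi=B(\varphi,\xi)+B(\xi,\varphi).
$$
Then $\mathcal L$ commutes with $A$, and (1.1)–(1.2) reads
$$dU+(\mathcal LU+B(U,U))\,dt=G\,dt+\sigma\,dW^H.\tag{2.1}$$
We have $\langle B(\varphi,\xi),\eta\rangle=-\langle B(\varphi,\eta),\xi\rangle$. Horizontal integration by parts in the term containing $w_\xi$, and the algebra property of $H^3$, give
$$|\langle B_\varphi\xi,\eta\rangle|\le C\|\varphi\|_4\min(\|\xi\|\|\eta\|_1,\|\xi\|_1\|\eta\|),\qquad\|B(\varphi,\xi)\|_3\le C\|\varphi\|_4\|\xi\|_4.\tag{2.2}$$
Let $S_\eta$ be twice the symmetric gradient of the three-dimensional field $(v_\eta,0)$. The antisymmetry of $B$ gives
$$\langle B_\varphi\xi,\eta\rangle=-\int\theta_\varphi\,u_\xi\cdot\nabla\theta_\eta-\int u_\varphi\cdot(\theta_\xi\nabla\theta_\eta+S_\eta u_\xi).\tag{2.3}$$

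Fix $H\in[\frac12,1)$ and $\nu\in(H-\frac12,\frac12)$. Let $\beta_j$ be independent two-sided Brownian motions, and let
$$\beta_j^H(t)=c_H\int\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,d\beta_j(s),$$
with $\beta_j^{1/2}=\beta_j$. We assume that, for some $s_0\ge10$,
$$W^H=\sum_jb_j\beta_j^He_j,\qquad c\,\alpha_j^{-s_0}\le b_j\le C\alpha_j^{-10}.\tag{2.4}$$
The stationary solution $Z$ of $dZ+AZ\,dt=dW^H$ is a Gaussian process with paths in $C^\nu_{loc}(\mathbb R;\mathcal H^{12})$. Equation (2.1) is solved pathwise, as a semilinear parabolic equation for $U-\sigma Z$.

**Definition 2.1.** A *stationary solution* is a solution $U\in C(\mathbb R;\mathcal H^4)$ of (2.1) with two properties.

1. $U$ and the increments of $\beta=(\beta_j)$ are jointly stationary.
2. For each $t$, the $\sigma$-field $\mathcal F_t$ that they generate up to time $t$ is independent of the later increments of $\beta$.

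For $H=\frac12$ these correspond to the invariant measures of the Markov semigroup. The *random attractor* $\mathcal A(\omega)$ is the minimal compact invariant random set that attracts bounded sets from time $-\infty$, as in [CDF, Z]. The next proposition is proved in Section 5.

**Proposition 2.1.** *Equation (2.1) is globally well posed in $\mathcal H^4$. There is $\sigma_0\in(0,1)$ such that for $0\le\sigma\le\sigma_0$ it has a random attractor and a stationary solution, and every stationary solution satisfies*
$$\mathbb EK^{12}\le C,\qquad K:=1+\|U\|_{C^\nu([0,1];\mathcal H^8)}.$$
*For $\sigma=0$, the semiflow $S_t$ has a global attractor $\mathcal A_0$. It is bounded in $\mathcal H^{10}$, uniformly for $G$ bounded in $\mathcal H^{12}$.*

For a bounded path $\psi$ in $\mathcal H^4$, let $J^\psi_{s,t}$ be the solution operator on $\mathcal H$ of
$$\partial_t\xi+\mathcal L\xi+B_{\psi(t)}\xi=0.\tag{2.5}$$
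An *$m$-plane* is an $m$-dimensional subspace of $\mathcal H$. For $m$-planes $E,F$ set
$$N(E)=\max_{\xi\in E\setminus0}\frac{\|\xi\|_1}{\|\xi\|},\qquad[J]_{E,F}=|\det(P_FJ|_E)|,$$
where $P_F$ is the orthogonal projection onto $F$. We write $\operatorname{vol}(J|E)$ for the factor by which $J$ multiplies $m$-volume on $E$.

**Lemma 2.1.** *Let $1+\sup\|\psi\|_4\le R$, $0\le t-s\le1$ and $E_t=J^\psi_{s,t}E$.*

1. *$J^\psi_{s,t}$ is holomorphic in the complexified path and has norm at most $e^{CR^2}$. For two such paths, $\|J^\psi_{s,t}-J^{\psi'}_{s,t}\|\le e^{CR^2}\|\psi-\psi'\|_{L^2_t\mathcal H^4}$. Also $\|J^\psi_{s,s+1}\|_{\mathcal H\to\mathcal H^4}\le e^{CR^2}$.*
2. *$J^\psi_{s,t}$ is injective, and $N(E_t)\le e^{CR^2}N(E)$.*
3. *$\frac d{dt}\log\operatorname{vol}(J^\psi_{s,t}|E)\le-\frac12N(E_t)^2+C(1+\|\psi(t)\|_4^2)$.*

*The same holds for the adjoint equation, solved backward in time.*

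*Proof.* By (2.2) and interpolation, $\mathcal L-A+B_\psi$ maps $\mathcal H^r$ to $\mathcal H^{r-1}$ with norm at most $CR$ for $0\le r\le4$. The same product estimates apply to its adjoint. Energy estimates give 1.

Write (2.5) as $\xi'+A\xi=g$, where $\|g\|\le CR\|\xi\|_1$. The quotient $q=\|\xi\|_1^2/\|\xi\|^2$ satisfies the usual inequality $q'\le\|g\|^2/\|\xi\|^2\le CR^2q$. This gives 2.

The derivative in 3 equals $-\sum_i\langle(\mathcal L+B_\psi)\xi_i,\xi_i\rangle$ for any orthonormal basis of $E_t$. Choose one with $\|\xi_1\|_1=N(E_t)$ and use (2.2). $\square$

For a stationary solution write $J_{s,t}=J^U_{s,t}$, and let $s_k(\cdot)$ denote the $k$-th singular value. By Kingman's theorem, the *Lyapunov exponents* $\lambda_1\ge\lambda_2\ge\dots$ in $[-\infty,\infty)$ are defined almost surely by
$$\lambda_1+\dots+\lambda_k=\lim_{T\to\infty}\frac1T\log\prod_{i\le k}s_i(J_{0,T}).$$
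The mean of this limit is both the limit and the infimum of the means. The exponents are shift invariant, so they are constants when the solution is ergodic.

**Lemma 2.2.** *Let $\Psi$ be continuous on a convex body $\mathcal Q\subset\mathbb R^n$, with $\max|\Psi|\ge\gamma>0$. Suppose that for all $g,g'\in\mathcal Q$ the function $\zeta\mapsto\Psi(g+\zeta(g'-g))$ extends holomorphically to $|\zeta|\le7$ with modulus at most $\Gamma$. Then for $0<\varepsilon\le\frac12$,*
$$|\Psi|\ge\gamma\,\varepsilon^{C\log(e\Gamma/\gamma)}$$
*outside a subset of $\mathcal Q$ of relative volume at most $n\varepsilon$. Here $C$ is absolute.*

*Proof.* For $n=1$ this is Cartan's minimum modulus estimate [L, Lecture 11]. In general, apply it on every segment from a maximum point to the boundary and integrate in polar coordinates. $\square$

Let $\mathcal R\subset\mathcal A_0$ be the chain recurrent set of $S_t$. It consists of the points that lie on periodic $\delta$-pseudo-orbits of $S_\tau|_{\mathcal A_0}$ for every $\delta>0$. It does not depend on $\tau>0$ [Hu].

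**Definition 2.2.** The force $G$ is *$m$-expanding* if there are a continuous invariant splitting $\mathcal H^4=E^u\oplus E^{cs}$ over $\mathcal R$ with $m\le\dim E^u<\infty$, a time $\tau\ge1$ and a continuous function $\chi\ge1$ such that, for $U\in\mathcal R$,
$$\|DS_\tau(U)\xi\|_4\ge4\chi(U)\|\xi\|_4\ \text{ on }E^u,\qquad\|DS_\tau(U)\xi\|_4\le\chi(U)\|\xi\|_4\ \text{ on }E^{cs}.$$
We use the same term for vector fields on closed manifolds.

For example, $G$ is $m$-expanding if $\mathcal R$ is hyperbolic and its unstable dimension is everywhere at least $m$.

## 3 Main Result

**Theorem 3.1.** *Let $m\ge1$, $\varrho=2$ and $\ell=5^{j/2}\pi$, where $j$ is odd and sufficiently large in terms of $m$. There are an arbitrarily small trigonometric polynomial $G$ and a number $\lambda_*>0$ with the following property. For every $H\in[\frac12,1)$ and every noise satisfying (2.4), there is $\sigma_1>0$ such that for $0<\sigma\le\sigma_1$:*

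1. *every stationary solution of (1.1)–(1.2) satisfies $\lambda_1\ge\dots\ge\lambda_m\ge\lambda_*$ almost surely;*
2. *almost surely $\mathcal A(\omega)$ contains an $m$-dimensional $C^1$ disc, so its Hausdorff dimension is at least $m$.*

The proof rests on two results that hold for all $\ell>0$, $\varrho\in\mathbb R$ and $H\in[\frac12,1)$, under (2.4).

**Theorem 3.2.** *Let $G$ be any smooth force and $0<\sigma\le\sigma_0$. All Lyapunov exponents of every stationary solution are almost surely finite. For $k\ge1$ and $T\ge1$,*
$$\Big|\mathbb E\lambda_k-\frac1T\,\mathbb E\log s_k(J_{0,T})\Big|\le C_k\,\frac{\log^3(eT/\sigma)}T .$$

**Theorem 3.3.** *If $G$ is $m$-expanding, then conclusions 1 and 2 of Theorem 3.1 hold for all small $\sigma>0$, with $\lambda_*=(\log2)/(2\tau)$.*

**Remark 3.1.**

**(1)** By Theorem 3.2, $\mathbb E\lambda_k>0$ if and only if $\mathbb E\log s_k(J_{0,T})>C_k\log^3(eT/\sigma)$ for some finite $T$. This criterion needs no hyperbolicity.

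**(2)** In Theorem 3.2 the smallness of $\sigma$ is used only for the moment bound of Proposition 2.1. The force and the heating may be arbitrarily large.

**(3)** The force in Theorem 3.1 is constructed, and has both a momentum and a heat component. We do not prove chaos for a prescribed force at large Reynolds number. Our setting also differs from [Z]: the basin is square, the temperature is prescribed on the top and the bottom, and there is no Coriolis term.

## 4 Proof of Main Result

We first prove a deterministic controllability statement and turn it into a gluing estimate. Theorems 3.2, 3.3 and 3.1 then follow in this order. Throughout, $\Lambda=\log(e/\sigma)$.

### 4.1 Controllability of planes

**Proposition 4.1.** *Let $N\ge2$, and let $E,F$ be $m$-planes with $N(E),N(F)\le N$. There is a step function $\psi$ on $[0,1]$, with at most $CN$ jumps and $\sup\|\psi\|_8\le1$, such that*
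$$[J^\psi_{0,1}]_{E,F}\ge N^{-C}.$$

We bring both planes to bounded frequency and then use compactness.

**Lemma 4.1.** *There is a finite rank spectral projection $\Pi$ of $A$, depending on $m$, with the following property. Let $\frac12\le\|\xi\|\le\|\xi\|_2\le N$ with $N\ge2$, and let $\mathcal W\subset\operatorname{Ran}\Pi$ have codimension at most $m$. Then $|\langle B_\varphi\xi,\eta\rangle|\ge N^{-C}$ for some unit $\eta\in\mathcal W$ and some $\varphi$ with $\|\varphi\|_8\le1$. The same holds with $B_\varphi^*$ in place of $B_\varphi$.*

*Proof.* Fix $m+1$ distinct points in the open box. The *jet* of a velocity at a point is $(u,\nabla u)\in\mathbb R^3\times\mathfrak{sl}_3\cong\mathbb R^{11}$, and the jet of a temperature is $\nabla\theta\in\mathbb R^3$. Smooth fields have arbitrary jets at these points. By density, so do the elements of $\operatorname{Ran}\Pi$ if the rank of $\Pi$ is large.

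The pure velocities in $\mathcal W$ have codimension at most $m$ among those in $\operatorname{Ran}\Pi$. Hence their jets fill $\mathbb R^{11}$ at one of the $m+1$ points. So there are 11 unit pure velocities in $\mathcal W$ whose jet determinant $d(x,z)$ is a nonzero trigonometric polynomial of bounded degree. By compactness of the set of subspaces $\mathcal W$, we can arrange $c\le\max|d|\le C$. The same holds for three pure temperatures.

By Lemma 2.2, the set $\{|d|<\delta\}$ has measure at most $C\delta^c$. Use interpolation outside this set and $H^1\subset L^6$ on it. For any function $g$ we obtain
$$\|d\,g\|_{H^{-9}}\le C\gamma,\quad\|g\|_{H^1}\le CN\quad\Longrightarrow\quad\|g\|_{L^2}\le CN(\delta^{-1}\gamma^{1/10}+\delta^{c/3}).\tag{4.1}$$
With $\delta=\gamma^{1/20}$ and $\gamma\le1$, the right side is at most $CN\gamma^{c'}$.

Suppose that $|\langle B_\varphi\xi,\eta\rangle|\le\gamma\|\varphi\|_8$ for all $\varphi$. In (2.3), take $u_\varphi$ to be the average of an arbitrary curl over the reflections. This shows that
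$$u_\xi\cdot\nabla\theta_\eta\quad\text{and}\quad\operatorname{curl}(\theta_\xi\nabla\theta_\eta+S_\eta u_\xi)\quad\text{are }O(\gamma)\text{ in }H^{-9}.\tag{4.2}$$

For the first assertion, let $\eta$ run over the three temperatures. The expressions in (4.2) become $u_\xi\cdot\nabla\theta_\eta$ and $\nabla\theta_\xi\times\nabla\theta_\eta$. By Cramer's rule, $d\,u_\xi$ and $d\,\nabla\theta_\xi$ are $O(\gamma)$ in $H^{-9}$. Then (4.1) and Poincaré's inequality give $\frac12\le CN\gamma^{c'}$.

For the adjoint assertion, call the given vector $\eta$ and let $\xi$ run over the 11 velocities. The expressions in (4.2) are linear in the jet of $u_\xi$. By Cramer's rule, their coefficients multiplied by $d$ are $O(\gamma)$ in $H^{-9}$.

These coefficients include $\nabla\theta_\eta$. They also determine $S=S_\eta$ linearly. Indeed, if $\epsilon_{ijk}S_{kl}M_{jl}=0$ for all traceless $M$, then $\epsilon_{ijk}S_{kl}=c_i\delta_{jl}$. Taking $j=l=i$ gives $c_i=0$, and so $S=0$. Now (4.1) and the inequalities of Korn and Poincaré give $\frac12\le CN\gamma^{c'}$ again. $\square$

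**Lemma 4.2.** *Let $N(E)\le N$, where $N\ge N_0$ and $N_0$ is a large constant. There is a step function $\psi$ on $[0,1/N]$, with at most two jumps and $\sup\|\psi\|_8\le1$, such that $J=J^\psi_{0,1/N}$ satisfies*
$$\operatorname{vol}(J|E)\ge N^{-C},\qquad N(JE)\le N^{2/3}.$$
*The same holds for the adjoint equation.*

*Proof.* Put $t_0=cN^{-2}$. For unit $\xi\in E$, the vector $e^{-t_0\mathcal L}\xi$ has norm at least $\frac12$ and $\mathcal H^2$-norm at most $CN^2$. Take $\psi=\varphi1_{[t_0,t_0+t_1]}$ and define $M(\varphi)=\Pi J^\psi_{0,1/N}|_E$. By Lemma 2.1 and Cauchy's estimates, the first two derivatives of $M$ are bounded for $\|\varphi\|_8\le1$. For unit $\eta\in\operatorname{Ran}\Pi$ and $\|\varphi'\|_8\le1$,
$$\langle DM(0)[\varphi']\xi,\eta\rangle=-t_1\big\langle B_{\varphi'}e^{-t_0\mathcal L}\xi,\,e^{-(1/N-t_0)\mathcal L^*}\eta\big\rangle+O(t_1^2N^2).$$
Let $t_1$ be a large negative power of $N$. Lemma 4.1 then gives $\gamma=N^{-C}$ with the following property.

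$(*)$ If $\|\varphi\|_8\le c\gamma$, $\xi\in E$ is a unit vector, and $\mathcal W\subset\operatorname{Ran}\Pi$ has codimension at most $m$, then $|\langle DM(\varphi)[\varphi']\xi,\eta\rangle|\ge\gamma$ for some unit $\eta\in\mathcal W$ and some $\|\varphi'\|_8\le1$.

We raise the singular values one at a time. Suppose that $k<m$, $\|\varphi\|_8\le kc\gamma/m$ and $s_k(M(\varphi))\ge\delta$, with $\delta\le1$. For $k=0$ take $\varphi=0$ and $\delta=1$. Let $\xi_i,\eta_i$, $i\le k$, be the leading singular vectors. Choose a unit $\xi\in E$ orthogonal to the $\xi_i$, and apply $(*)$ with $\mathcal W=\{\eta_1,\dots,\eta_k\}^\perp$.

Consider the matrix of $M(\varphi+a\varphi')$ in the vectors $(\xi_i,\xi)$ and $(\eta_i,\eta)$. Its off-diagonal blocks are $O(a)$. For $0\le a\ll\delta$, the Schur complement of its $k\times k$ block is therefore
$$m_0+am_1+O(a^2/\delta),\qquad|m_1|\ge\gamma.$$
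For a small constant $c'$, this has modulus at least $c'\gamma^2\delta/4$ either at $a=0$ or at $a=c'\gamma\delta$. The triangular factors in the block decomposition are $I+O(a/\delta)$. Hence $s_{k+1}(M(\varphi+a\varphi'))\ge c''\gamma^2\delta$.

After $m$ steps we have $\operatorname{vol}(J|E)\ge N^{-C}$. Lemma 2.1(3) now gives $\int_0^{1/N}N(E_t)^2dt\le C\log N$. By Lemma 2.1(2), $N(JE)^2\le CN\log N\le N^{4/3}$. The adjoint case is identical. $\square$

**Lemma 4.3.** *Let $E,F$ be any $m$-planes and $a<b$. There is a step function $\psi$ on $[a,b]$, whose values are trigonometric polynomials with $\|\psi\|_8<1$, such that $[J^\psi_{a,b}]_{E,F}\ne0$.*

*Proof.* Choose such a $\psi$ for which $M(\psi)=P_FJ_{a,b}^\psi|_E$ has maximal rank $k$, and suppose $k<m$. After a small perturbation, $\psi$ is constant with $w_\psi\not\equiv0$ on some open interval $I$. Take nonzero vectors in $\ker M(\psi)$ and $\ker M(\psi)^*$. Let $\xi(t)$ and $\eta(t)$ be the corresponding forward and adjoint solutions. They never vanish, by Lemma 2.1. They are real analytic in space for $t\in I$: since $\psi$ has finitely many Fourier modes, the energy estimate also holds with exponential Fourier weights.

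There is $t\in I$ with $u_{\xi(t)}\not\equiv0$. Otherwise the velocity equation gives $\nabla_h\theta_\xi=0$, and the temperature equation becomes $\partial_t\theta_\xi+w_\psi\partial_z\theta_\xi=\partial_z^2\theta_\xi$. As $w_\psi$ has zero horizontal mean, this forces $w_\psi\partial_z\theta_\xi=0$, so $\xi=0$. Fix such a $t$ and write $\xi,\eta$ for the values at $t$.

Perturb $\psi$ by $\delta^{-1}(a_1\varphi_11_{[t-\delta,t]}+a_2\varphi_21_{[t,t+\delta]})$. Write $M$ in blocks adapted to its kernel and range at $a_1=a_2=0$. The rank cannot increase, so $M_{22}=M_{21}M_{11}^{-1}M_{12}$ for small $a_i$. Both $M_{12}$ and $M_{21}$ vanish at the origin. Hence each entry of $\partial_{a_1}\partial_{a_2}M_{22}(0)$ is a bilinear form in $(\varphi_1,\varphi_2)$ of rank at most $2k$. Letting $\delta\to0$, we find that
$$\mathfrak q(\varphi_1,\varphi_2)=\langle B_{\varphi_2}B_{\varphi_1}\xi,\eta\rangle$$
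has finite rank on smooth fields. It is therefore a finite linear combination of products $\mathfrak q(\varphi_1,\phi)\mathfrak q(\phi',\varphi_2)$ with $\phi,\phi'$ fixed. Each factor is a pairing with a smooth function, so
$$|\mathfrak q(\varphi_1,\varphi_2)|\le C\|\varphi_1\|\|\varphi_2\|.\tag{4.3}$$

We contradict this with oscillating fields. Let $\kappa\in\mathbb R^3$ with $\kappa_3\ne0$, let $p_1,p_2\perp\kappa$ and $p_0\in\mathbb R$, and let $\chi$ be a bump function in the open box. Put $\Theta=n\kappa\cdot(x,z)$. Taking curls and reflecting, we get fields that satisfy, in the box,
$$u_{\varphi_1}=\chi p_1\cos\Theta+O(n^{-1}),\quad\theta_{\varphi_1}=0,\qquad u_{\varphi_2}=\chi p_2\sin\Theta+O(n^{-1}),\quad\theta_{\varphi_2}=\chi p_0\sin\Theta.$$
On such fields $\mathsf P$ is the identity up to $O(n^{-\infty})$, and $\partial_z^{-1}$ acts at leading order by its symbol. Thus $\xi'=B_{\varphi_1}\xi$ satisfies
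$$\theta_{\xi'}=O(1),\qquad u_{\xi'}=-n(u_\xi\cdot\kappa)\chi p_1\sin\Theta+O(1).$$
By (2.3), $\mathfrak q/n$ converges to a positive multiple of
$$\int\chi^2(u_\xi\cdot\kappa)\,(p_0\,p_1\cdot\nabla\theta_\eta+p_2\cdot S_\eta p_1).$$
By (4.3) this vanishes for all choices of $\chi,\kappa,p_i$. Hence $\nabla\theta_\eta=0$ and $S_\eta=0$ on the open set where $u_\xi\ne0$. Analyticity gives $\eta=0$, a contradiction. $\square$

*Proof of Proposition 4.1.* Apply Lemma 4.2 successively with $N_i=N^{(2/3)^i}$, as long as $N_i\ge N_0$. This takes time $\sum N_i^{-1}\le\frac13$, and the volume factor is at least $N^{-3C}$. Continue with $\psi=0$ until time $\frac13$. Do the same with $F$, backward from time $1$ to time $\frac23$.

We obtain planes $E',F'$ with $N(E'),N(F')\le C$ and
$$[J^\psi_{0,1}]_{E,F}\ge N^{-C}[J^\psi_{1/3,2/3}]_{E',F'}.$$
Such pairs of planes form a compact set in the topology of $\mathcal H$. By Lemma 4.3 and continuity, one of finitely many fixed step functions on $[\frac13,\frac23]$ makes the last factor at least $c$. $\square$

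### 4.2 Gluing the past to the future

**Proposition 4.2.** *Let $U$ be a stationary solution, with $0<\sigma\le\sigma_0$. Let $E$ be an $\mathcal F_0$-measurable $m$-plane, and let $F$ be an $m$-plane that is a measurable function of $U|_{[1,\infty)}$. Put $N=2+N(E)+N(F)$ and $X=\log^-[J_{0,1}]_{E,F}$. Then*
$$\|X\|_{L^2(\mathbb P)}\le C\big(\Lambda^3+\|\log^3N\|_{L^2(\mathbb P)}\big).$$

*Proof.* Since $\mathbb EK^{12}\le C$, it suffices to show for $y\ge C\Lambda$ that
$$\mathbb P(X>C_4y^3,\ \log N\le y)\le\mathbb P(K^2>y)+e^{-y}.\tag{4.4}$$
Put
$$R=\sqrt y,\qquad n=\lceil e^{C_1y}\rceil,\qquad\mu=e^{C_2y},\qquad\rho=e^{-C_3y}.$$
The large constants $C_1,\dots,C_4$ are chosen in this order. Let $\mathcal Q$ be the set of $g=(g_0,\psi)$, where $g_0\in[0,1]$ and $\psi$ is constant on each interval $[i/n,(i+1)/n)$, with values in the $\mathcal H^8$-unit ball of $\operatorname{span}(e_1,\dots,e_n)$. It is a convex body of dimension $n^2+1$ containing $0$. Write $|g|=|g_0|+\sup\|\psi\|_8$.

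**Step 1: a deformation of the solution.** Put $\mu_t=\mu(1-t)^{-2}$ and $f_g=(\psi-g_0U)1_{[0,1-1/\mu]}$. Let $D$ solve
$$D'+\mathcal LD+B_UD+B(D,D)=k:=\mu_te^{-A/\mu_t}(f_g-D),\qquad D(0)=0.\tag{4.5}$$
We solve this for those $t<1$ for which $1+\|U\|_{C^\nu([0,t];\mathcal H^8)}\le R$, and set $k=0$ at all other times. The estimates below refer to this time interval, which is $[0,1)$ when $K\le R$. We allow complex $g$ with $|g|\le C$.

The operator $A+\mu_te^{-A/\mu_t}$ has eigenvalues $\omega_j(t)\ge\max(\alpha_j,\mu_t)$. Its propagator $\mathcal U(t,s)$ therefore satisfies $\int_0^t\|\mathcal U(t,s)\|_{\mathcal H^3\to\mathcal H^4}ds\le C\mu^{-1/2}$. Equation (4.5) is equivalent to
$$D=D^0-\int_0^t\mathcal U(t,s)\big[(\mathcal L-A)D+B_UD+B(D,D)\big]ds,$$
where $D^0$ has coefficients
$$D_j^0(t)=\int_0^t(\omega_j(s)-\alpha_j)\,e^{-\int_s^t\omega_j}f_{g,j}(s)\,ds.$$

Between its jumps, $f_{g,j}$ has $C^\nu$-norm at most $CR|g|\alpha_j^{-4}$. The kernel $\omega_je^{-\int\omega_j}$ has mass at most one, and mass at least $1-e^{-\mu r}$ on $[t-r,t]$. So if no jump lies in $[t-\mu^{-1/2},t]$, then
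$$|D_j^0(t)-f_{g,j}(t)|\le CR\alpha_j^{-4}(\mu^{-\nu/2}+\alpha_j/\mu).$$
The other times have measure at most $(n+2)\mu^{-1/2}$. Since $\sum\alpha_j^{-2}<\infty$, we get $\sup\|D^0\|_4\le CR|g|$ and $\|D^0-f_g\|_{L^2_t\mathcal H^4}\le CRn\mu^{-\nu/2}$.

As $\mu\gg R^2$, the contraction principle and (2.2) give a solution $D=D(g)$. It is adapted, holomorphic in $g$, and satisfies
$$\sup\|D\|_4\le CR|g|,\qquad\|D-f_g\|_{L_t^2\mathcal H^4}\le CR^2n\mu^{-\nu/2}.\tag{4.6}$$
For real $g$ and $t>1-1/\mu$, the energy estimate gives $\frac d{dt}\|D\|^2\le-\frac12\mu_t\|D\|^2$. Hence
$$\|D(t)\|\le CR|g|\exp\Big(-\frac\mu4\Big(\frac1{1-t}-\mu\Big)\Big).\tag{4.7}$$

Let $U^g$ be the solution of (2.1) with initial value $U(0)$ and noise $\sigma W^H+\int_0^\cdot k$. On $\{K\le R\}$, uniqueness and (4.7) give
$$U^g=U+D(g)\ \text{ on }[0,1),\qquad U^g=U\ \text{ on }[1,\infty).\tag{4.8}$$

**Step 2: small deformations barely change the law.** Let $g\in\rho\mathcal Q$. The operator $\mu_te^{-A/\mu_t}$ and its time derivative have norms at most $\mu_t^C$ from $\mathcal H$ to $\mathcal H^{2s_0}$. Up to time $1-1/\mu$ we have $\mu_t\le\mu^3$. Afterwards (4.7) absorbs every power of $\mu_t$. The same holds for $\|D'\|$, by (4.5) and interpolation with (4.6).

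Thus $k$ has at most $n+3$ jumps, and between them its $C^\nu(\mathcal H^{2s_0})$-norm is at most $\rho\mu^C$. Since $H-\frac12<\nu<\frac12$,
$$\|k\|_{H^{H-1/2}(\mathbb R;\mathcal H^{2s_0})}\le\rho\mu^C.$$

Adding $\int k$ to $\sigma W^H$ amounts to adding $\int h_j$ to $\beta_j$, where $h_j$ is a constant multiple of the left-sided derivative of order $H-\frac12$ of $k_j/(\sigma b_j)$. This derivative is causal, so $h$ is adapted and vanishes for $t<0$. By Plancherel's theorem and (2.4), $\|h\|_{L^2(\mathbb R;\ell^2)}\le\rho\mu^C/\sigma$ surely. Girsanov's theorem and Pinsker's inequality give
$$d_{TV}\big(\operatorname{Law}(E,U|_{[0,\infty)}),\operatorname{Law}(E,U^g)\big)\le\rho\mu^C/\sigma.\tag{4.9}$$

**Step 3: most small deformations are good.** Fix a sample with $K\le R$ and $\log N\le y$. By (4.8), $U^g$ determines the same plane $F$ as $U$. In orthonormal bases put
$$\Psi(g)=\det\big(P_FJ_{0,1}^{U+D(g)}|_E\big).$$
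By (4.6) and Lemma 2.1, $\Psi$ is holomorphic and bounded by $e^{Cy}$ for $|g|\le C$.

The path given by Proposition 4.1 is within $C(N/n)^{1/2}+C\alpha_n^{-2}$, in $L^2_t\mathcal H^4$, of a path $\psi_*$ with $g_*=(1,\psi_*)\in\mathcal Q$. By (4.6), $U+D(g_*)$ is within $CR^2n\mu^{-\nu/2}$ of $\psi_*$ in the same norm. For large $C_1$ and $C_2$, Lemma 2.1 therefore yields $|\Psi(g_*)|\ge e^{-Cy}$.

Apply Lemma 2.2 on the segment $[0,g_*]$ with $\varepsilon=\rho/2$. It gives a point of $\rho\mathcal Q$ where $|\Psi|\ge\rho^{Cy}$. Apply it again on $\rho\mathcal Q$ with $\varepsilon=\rho$. We obtain
$$|\Psi(g)|\ge\exp(-Cy\log^2\rho)\ge e^{-C_4y^3}$$
outside a subset of $\rho\mathcal Q$ of relative volume at most $(n^2+1)\rho$.

**Step 4: conclusion.** The event in (4.4) is determined by $(E,U|_{[0,\infty)})$. Replace $U$ by $U^g$ using (4.9), average over $g\in\rho\mathcal Q$, and use Step 3 and Fubini's theorem. The probability is at most
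$$\mathbb P(K>R)+(n^2+1)\rho+\rho\mu^C/\sigma.$$
Since $\sigma\ge e^{-y}$, this proves (4.4) for large $C_3$. $\square$

### 4.3 Proof of Theorem 3.2

Fix $k$ and put
$$\Phi_{s,t}=\sum_{i\le k}\log s_i(J_{s,t}),\qquad a(T)=\mathbb E\Phi_{0,T},\qquad b(T)=\|\Phi_{0,T}^-\|_{L^2(\mathbb P)}.$$
Let $T\ge1$. Choose measurably the span $E$ of $k$ leading left singular vectors of $J_{-T,0}$, and the span $F$ of $k$ leading right singular vectors of $J_{1,T+1}$. With $X$ as in Proposition 4.2,
$$\Phi_{-T,T+1}\ge\Phi_{-T,0}+\Phi_{1,T+1}-X.\tag{4.10}$$

The plane $E$ is the value at time $0$ of an evolving plane $E_t$ whose volume factor on $[-T,0]$ is $e^{\Phi_{-T,0}}$. Parts 2 and 3 of Lemma 2.1 give
$$N(E)^2\le C\exp\Big(C\sup_{[-1,0]}\|U\|_4^2\Big)\Big(\Phi_{-T,0}^-+\int_{-T}^0(1+\|U\|_4^2)\,dt\Big).$$
The adjoint equation gives the corresponding bound for $F$. By Proposition 2.1, Jensen's inequality and Proposition 4.2,
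$$\|X\|_{L^2}\le C\big(\Lambda+\log(T+b(T))\big)^3.\tag{4.11}$$

Proposition 4.2 with two fixed smooth planes gives $b(1)\le C\Lambda^3$. By (4.10) and (4.11), the same holds for $b(3)$. It then holds on all of $[1,3]$, because $\Phi_{0,T}\ge\Phi_{0,3}-\Phi_{T,3}$.

For $T_0\in[1,3]$ put $T_{n+1}=2T_n+1$ and $x_n=b(T_n)/(T_n+1)$. By (4.10) and (4.11),
$$x_{n+1}\le x_n+C2^{-n}\big(\Lambda+n+\log(2+x_n)\big)^3\le(1+C2^{-n})x_n+C2^{-n}(\Lambda+n)^3.$$
Every $T\ge1$ is some $T_n$, so
$$b(T)\le C\Lambda^3T\qquad(T\ge1).\tag{4.12}$$
In particular $\lambda_1+\dots+\lambda_k$ has finite mean.

Taking expectations in (4.10) now gives $a(2T+1)\ge2a(T)-C\log^3(eT/\sigma)$. Divide by $2T+2$ and iterate:
$$\mathbb E(\lambda_1+\dots+\lambda_k)\ge\frac{a(T)}{T+1}-C\frac{\log^3(eT/\sigma)}T.$$
Since $a(T)\le CT$, this and subadditivity yield
$$0\le\frac{a(T)}T-\mathbb E(\lambda_1+\dots+\lambda_k)\le C\frac{\log^3(eT/\sigma)}T.$$
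Subtracting the estimates for $k$ and $k-1$ proves the theorem. $\square$

### 4.4 Proof of Theorem 3.3

**Step 1: the solution stays near $\mathcal R$.** Let $O$ be a small neighborhood of $\mathcal R$ in $\mathcal H^4$. Let $\delta>0$ be small and independent of $\sigma$, and put $M=\lceil\sigma^{-2}\rceil$. Consider the event $\Omega_1$ that $\|U(-M\tau)\|\le1/\sigma$ and $\sigma\|Z\|_{12}\le\delta$ on $[-M\tau,M\tau]$. Its complement has probability $O(\sigma^2)$.

On $\Omega_1$, (5.2) and Lemma 5.1 show that $U(t)$ lies in a fixed ball $\mathcal K$ of $\mathcal H^{10}$ for $0\le t\le M\tau$. This ball is compact in $\mathcal H^4$. By continuous dependence, $(U(n\tau))_{0\le n\le M}$ is a $\delta'$-pseudo-orbit of $S_\tau$, where $\delta'\to0$ as $\delta\to0$.

Each $x\in\mathcal K\setminus O$ has a neighborhood that no sufficiently accurate pseudo-orbit in $\mathcal K$ visits twice. Otherwise $x$ would lie on arbitrarily accurate periodic pseudo-orbits in $\mathcal K$. These approach $\mathcal A_0$, because $\mathcal A_0$ attracts $\mathcal K$, and so $x\in\mathcal R$.

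By compactness, for small $\delta$ at most $C$ of the points $U(n\tau)$, $0\le n\le M$, lie outside $O$ on $\Omega_1$. Stationarity gives
$$\mathbb P(U(0)\notin O)\le C/M+\mathbb P(\Omega_1^c)\le C\sigma^2.$$
Put $n_0=\lceil1/\sigma\rceil$. The event $\Omega_2=\Omega_1\cap\{U(n\tau)\in O\text{ for }0\le n\le n_0\}$ then has probability at least $1-C\sigma$.

**Step 2: positivity.** On $\Omega_2$ choose $x_n\in\mathcal R$ close to $U(n\tau)$. Then $x_{n+1}$ is close to $S_\tau x_n$, and $J_{n\tau,(n+1)\tau}$ is close to $DS_\tau(x_n)$ as an operator on $\mathcal H^4$. If $O$ and $\delta$ are small, Definition 2.2 shows that this operator maps the cone $\{\|\xi^{cs}\|_4\le\|\xi^u\|_4\}$ at $x_n$ into the cone at $x_{n+1}$, and at least doubles $\|\xi^u\|_4$.

Hence the $m$-th singular value of $J_{0,n_0\tau}$ on $\mathcal H^4$ is at least $c2^{n_0}$. Put $T=n_0\tau-1$. The smoothing bound in Lemma 2.1 gives $s_m(J_{0,T})\ge c2^{n_0}$ on $\Omega_2$. By (4.12) and Lemma 2.1, $\|\log^-s_m(J_{0,T})\|_{L^2}\le C\Lambda^3T$. Theorem 3.2 and the Cauchy–Schwarz inequality now yield, for small $\sigma$,
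$$\mathbb E\lambda_m\ge\frac{\log2}\tau-C\sigma-C\sigma^{1/2}\Lambda^3\ge\lambda_*.$$

The event $\{\lambda_m<\lambda_*\}$ is shift invariant, so it belongs to every $\mathcal F_t$ up to null sets. If it had positive probability, conditioning on it would give a stationary solution with $\mathbb E\lambda_m<\lambda_*$. Our bounds are uniform over stationary solutions, so this is impossible.

**Step 3: the dimension.** By smoothing, the exponents in $\mathcal H$ and $\mathcal H^4$ agree. We use Ruelle's unstable manifold theorem [R, Section 6] in the following form. Consider a two-sided stationary sequence of $C^2$ maps of a Hilbert space that fix $0$. Assume that their derivatives at $0$ are compact and injective with dense range, and that $\log^+$ of their $C^2$-norms on the unit ball is integrable. If $m$ exponents are positive, there is an $m$-dimensional $C^1$ disc through $0$ whose points have backward orbits with $\|x_{-n}\|\le C(\omega)e^{-cn}\|x_0\|$.

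Center the time-one map of (2.1) at $U$. On the ball of radius $e^{-CK^2}$ in $\mathcal H^4$ its $C^2$-norm is at most $e^{CK^2}$, by (2.2). Cut off its nonlinear part outside a smaller ball of comparable radius. Smoothing and backward uniqueness give the hypotheses on the derivative, so the theorem applies.

The cutoff radii decay subexponentially along the orbit. So the backward orbits from a small enough disc are orbits of (2.1), and their distance to $U(-n)$ tends to zero. By recurrence, $U(-n)$ returns infinitely often to some bounded set. Hence the disc lies in the pullback limit set of a bounded set, and therefore in $\mathcal A(\omega)$. $\square$

### 4.5 Proof of Theorem 3.1

By Theorem 3.3, it remains to construct an $m$-expanding force. Let $\varrho=2$ and $\ell=5^{j/2}\pi$ with $j$ odd.

**Step 1: the critical modes.** Now $\mathcal L$ is self-adjoint. At horizontal wave vector $k\in5^{-j/2}\mathbb Z^2$ and vertical frequency $n\ge1$, its eigenvalues are among $|k|^2+n^2$ and $|k|^2+n^2\pm2|k|/n$. For $n=0$ the eigenvalue is $|k|^2>0$. Hence $\mathcal L\ge0$, and its kernel $\mathcal N$ consists of the fields
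$$h^\sharp=(\nabla_hh\cos z,\ h\sin z),\qquad-\Delta_hh=h.$$
Since $5^j$ is not a square, no unit wave vector lies on an axis. Let $k^1,\dots,k^q$ be those in the open first quadrant, and put $h_i=2\cos(k_1^ix_1)\cos(k_2^ix_2)$. The orthonormal basis $h_i^\sharp$ identifies $\mathcal N$ with $\mathbb R^q$. Let $\Pi_0$ be the orthogonal projection onto $\mathcal N$.

For $a=h^\sharp$, direct calculation gives
$$B(a,a)=\big(\tfrac14\nabla_he\cos2z,\ \tfrac12e\sin2z\big)\perp\mathcal N,\qquad e=|\nabla_hh|^2+h^2.$$
Put $y=\mathcal L^{-1}B(a,a)$ and $\mathcal V(a)=\frac14\langle B(a,a),y\rangle$.

The form $\langle B_y\cdot,\cdot\rangle$ is symmetric on $\mathcal N$. Indeed, two plane waves with unit wave vectors $k,l$ interact only with the component of $y$ at $-k-l$. That component has a gradient velocity, so it is fixed by the reflection of the plane that exchanges $k$ and $l$. Polarizing $\langle B_ya',a'\rangle=-\langle B(a',a'),y\rangle$ therefore gives
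$$\Pi_0B_a\mathcal L^{-1}B(a,a)=-\nabla\mathcal V(a).\tag{4.13}$$

At vertical frequency 2 and horizontal wave number $s$, the operator $\mathcal L$ acts on gradient velocities and temperatures by $\left(\begin{smallmatrix}s^2+4&-s\\-s&s^2+4\end{smallmatrix}\right)$. Hence
$$128\,\mathcal V=\sum_\kappa\mathfrak m(|\kappa|)\,|\hat e(\kappa)|^2,\qquad\mathfrak m(s)=\frac{(s^2+4)^2+4s^2}{(s^2+4)^2-s^2}.$$
We have $e=\sum_{k,l}(1-k\cdot l)\hat h_k\hat h_le^{i(k+l)\cdot x}$. A nonzero vector is a sum of two unit vectors in at most one way, up to order. So
$$128\,\mathcal V=\sum_{k,l}\big[4+2\mathfrak m(|k+l|)(1-k\cdot l)^2\big]|\hat h_k|^2|\hat h_l|^2-8\sum_k|\hat h_k|^4.$$
Here $\hat h_k=a_i/2$ at the four reflections of $k^i$. In particular $\mathcal V\ge|a|^4/64$.

The unit wave vectors include $5^{-j/2}(2+i)^r(2-i)^{j-r}$ for $0\le r\le j$. They become dense in the circle as $j\to\infty$, since $\arg(2+i)/\pi$ is irrational. Thus, for any fixed $q_0$, we can select $q_0$ of the $k^i$ that tend to $(1,0)$. The bracket above equals $4$ for $l=k$ and $12$ for $l=-k$. On the span of the selected modes we therefore have, in the sense of coefficients,
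$$16\,\partial_i\mathcal V\longrightarrow a_i(4|a|^2-a_i^2).\tag{4.14}$$

**Step 2: every matrix on $\mathcal N$ equals $-\Pi_0B_Y|_{\mathcal N}$ for a trigonometric polynomial $Y\perp\mathcal N$.** For $Y=(0,\phi(x)\sin2z)$,
$$\langle B_Yh^\sharp,h'^\sharp\rangle=-\tfrac14\int\phi\,(\nabla_hh\cdot\nabla_hh'+hh').$$
Take $k=k^i$, $l=(k^{i'}_1,-k_2^{i'})$, $\kappa=k+l$ and $\phi=\cos\kappa_1x_1\cos\kappa_2x_2$. By uniqueness of the decomposition of $\kappa$, only the entries $(i,i')$ and $(i',i)$ can be nonzero. They are equal, and they are nonzero because $k\cdot l<1$. The case $i=i'$ is included. So we obtain all symmetric matrices.

Next take plane waves $h=e^{ik\cdot x}$, $h'=e^{il\cdot x}$ and $Y=(be^{-i(k+l)\cdot x},0)$ with $b\perp k+l$. The bilinear pairing is
$$\langle B_Yh^\sharp,h'^\sharp\rangle=\tfrac i2(b\cdot k)(1-k\cdot l)-\tfrac i2(b\cdot k)(1+k\cdot l)=-i(b\cdot k)(k\cdot l).$$
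It is antisymmetric in $k,l$. For $b\neq0$ it is nonzero when $k,l$ are distinct and lie in the open quadrant. Take $Y=(\nabla_h^\perp(\sin\kappa_1x_1\sin\kappa_2x_2),0)$ with $\kappa=k^i+k^{i'}$ and $i\ne i'$. The four reflected interactions contribute equally. So we obtain each elementary antisymmetric matrix, which proves the claim.

**Step 3: reduction of the whole attractor.** Given a matrix $L$ and $g\in\mathcal N$, choose $Y$ with $L=-\Pi_0B_Y|_{\mathcal N}$ and put
$$G=\varepsilon^2\mathcal LY+\varepsilon^3g.$$

For $\varepsilon=0$ the norm $\|U\|$ is nonincreasing. It is constant on the $\alpha$-limit set of a bounded complete orbit, so that set lies in $\mathcal N$. There $B(U,U)=-U'$ lies in both $\mathcal N$ and $\mathcal N^\perp$. Thus $\mathcal V(U)=0$ and $U=0$. It follows that the attractor is $\{0\}$. By the uniform bound in Proposition 2.1, $\mathcal A_0$ shrinks to $0$ in $\mathcal H^4$ as $\varepsilon\to0$.

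For small $\varepsilon$, the attractor therefore lies in the center manifold with parameter $\varepsilon$ [He, Chapter 6]. This manifold has any prescribed finite smoothness and attracts at a rate independent of $\varepsilon$. It is the graph
$$U=a+\varepsilon^2Y-\mathcal L^{-1}B(a,a)+O((|a|+\varepsilon)^3).$$
By (4.13), the equation on it is
$$a'=\varepsilon^3g+\varepsilon^2La-\nabla\mathcal V(a)+O((|a|+\varepsilon)^4).$$
Since $a\cdot\nabla\mathcal V\ge|a|^4/16$, we have $|a|\le C\varepsilon$ on the attractor. Replace $a$ by $\varepsilon a$ and use the time $\varepsilon^2t$. The field then converges in $C^2$ on every ball to
$$a'=g+La-\nabla\mathcal V(a),\tag{4.15}$$
and the normal rate of attraction tends to infinity.

**Step 4: a persistence principle.** Let $X$ be a smooth vector field on $S^{d-1}$, and let $\eta>0$. Say that a dissipative system *carries* $(X,\eta)$ if the following hold.

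1. It has a hyperbolic equilibrium with $d$ unstable directions.
2. It has an invariant $C^2$ sphere $\Sigma\cong S^{d-1}$ that is 2-normally hyperbolic with only contracting normal directions. The field on $\Sigma$ is a positive constant multiple of a field at $C^1$-distance less than $\eta$ from $X$.
3. Every other bounded complete orbit runs from the equilibrium to $\Sigma$.

Suppose that a field on $\mathbb R^n$ carries $(X,\eta)$. Consider a family of systems whose attractors lie in locally invariant graphs over a fixed large ball. Assume that, after rescaling time, the induced fields converge in $C^2$ to the given field. Assume also that the normal rates of attraction, if there are normal directions, tend to infinity. *Then these systems eventually carry $(X,\eta)$.*

Properties 1 and 2 persist by [HPS, Theorem 4.1], with the strongly contracted directions added to the stable bundles. For 3, fix a small neighborhood $O$ of the equilibrium and a small trapping neighborhood $O'$ of $\Sigma$. Points of the limit attractor outside $O$ enter $O'$ within a bounded time. The same holds for the nearby systems, since their complete orbits accumulate on complete orbits of the limit. A complete orbit that is outside $O$ at arbitrarily negative times therefore stays in $O'$, and lies in the sphere. Any other complete orbit lies in the unstable manifold of the equilibrium. It is either the equilibrium, or it leaves $O$ and converges to the sphere.

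**Step 5: for large $j$, equation (4.15) can carry any given $(X,\eta)$.** Powers of linear forms span the polynomials. So $X$ can be approximated in $C^1(S^{d-1};\mathbb R^d)$ by a finite sum $\sum P_\alpha(\vartheta_\alpha\cdot x)$ of vector polynomials of degree at most $n_1$.

Consider the vectors $(\pm1,\dots,\pm1)$ together with $2^{(d+1)/4}$ times the coordinate vectors. For this configuration, $\sum(\omega\cdot x)^2$ and $\sum(\omega\cdot x)^4$ are multiples of $|x|^2$ and $|x|^4$. Take a union of rotated copies and normalize it. We obtain $\omega_1,\dots,\omega_M\in\mathbb R^d$, including $n_1+1$ vectors parallel to each $\vartheta_\alpha$, such that
$$\sum(\omega_i\cdot x)^2=|x|^2,\qquad\sum(\omega_i\cdot x)^4=b|x|^4,\qquad b\le1.$$

If $\deg P\le n_1$ and the $r_i$ are distinct, then $P(s)/\prod_{i=0}^{n_1}(1-s/r_i)$ is a linear combination of the functions $1/(r_i-s)$. It tends to $P$ as the $r_i$ tend to infinity. Hence there are $r_i\ge2$ and $c_i\in\mathbb R^d$ such that the tangential part of $\sum c_i/(r_i-\omega_i\cdot x)$ is within $\eta/2$ of $X$ in $C^1$.

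Consider the system
$$
\begin{aligned}
x'&=(8-b)(1-|x|^2)x+\kappa\sum c_iy_i,\\
y_i'&=-\big(3r_i^2-8+8|x|^2-3(\omega_i\cdot x)^2\big)y_i+3(r_i+\omega_i\cdot x).
\end{aligned}\tag{4.16}
$$
The damping rate of $y_i$ is at least $4$. For $\kappa=0$, properties 1 and 3 hold with the normally attracting sphere of equilibria $\{|x|=1,\ y_i=1/(r_i-\omega_i\cdot x)\}$. They persist for small $\kappa>0$ as in Step 4. The derivative of $x/|x|$ is $\kappa/|x|$ times the tangential part of $\sum c_iy_i$. So (4.16) carries $(X,\eta)$ for some small $\kappa>0$, which we fix.

Let $\mathsf W$ be the isometry $x\mapsto(\omega_i\cdot x)_i$. For $p,y\in\mathbb R^M$ put $I=8|p|^2+8\delta^2|y|^2$, and consider
$$
\begin{aligned}
p_i'&=-p_i(I-p_i^2-3\delta^2y_i^2)+(8-b)p_i-\delta^{-1}(p-\mathsf W\mathsf W^Tp)_i+\kappa\,\omega_i\cdot\sum_lc_ly_l,\\
y_i'&=-y_i(I-3p_i^2-\delta^2y_i^2)-(3r_i^2-8)y_i+3(r_i+p_i).
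\end{aligned}\tag{4.17}
$$
Its attractors are bounded uniformly in $\delta$, because
$$\tfrac12(|p|^2+|y|^2)'\le-7|p|^4+8|p|^2-4|y|^2+C|y|(1+|p|).$$
As $\delta\to0$, they lie in Fenichel's slow manifolds [F] near $\{p=\mathsf Wx\}$. The reduced fields converge to (4.16), since $\sum(\omega_i\cdot x)^3\omega_i=b|x|^2x$. By Step 4, (4.17) carries $(X,\eta)$ for some $\delta>0$.

In the $q_0=2M$ variables $a=p_i\pm\delta y_i$, the field (4.17) is the sum of an affine field and the cubic field with components $-a_i(4|a|^2-a_i^2)$. Divide it by 16. By (4.14) and Step 4, for all large odd $j$ there are $g,L$ such that (4.15), restricted to the $q_0$ selected modes, carries $(X,\eta)$.

Give the other $q-q_0$ modes a large linear damping and apply Step 4 again. In these last two limits the attractors stay bounded because $\mathcal V\ge|a|^4/64$. Thus (4.15) itself carries $(X,\eta)$. By Steps 3 and 4, so do the deterministic PEs for all small $\varepsilon>0$.

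**Step 6: the choice of $X$.** Embed in some $\mathbb R^{d_0}$ a closed connected manifold $\mathcal M$ with an Anosov flow, for example the geodesic flow of a hyperbolic surface. Choose a smooth function $\phi\ge0$ that equals $\operatorname{dist}(\cdot,\mathcal M)^2$ near $\mathcal M$ and $|x|^2$ near infinity. We can require its other critical points to be nondegenerate and not local minima, by cancellation of critical points of index zero [M, Theorem 8.1].

Extend the Anosov field to a tubular neighborhood, tangent to the level sets of $\phi$ and with compact support, and add $-\nabla\phi$. The chain recurrent set of this field consists of $\mathcal M$ and finitely many equilibria. It is hyperbolic, with nonzero unstable bundle everywhere.

Take the product of $m$ copies. It points inward on large spheres. Modify it outside a large ball so that it extends to $S^{md_0}$ with a source at infinity and no other new recurrence. The resulting field $X$ is $m$-expanding, and $d=md_0+1\ge m$. The chain recurrent set is upper semicontinuous and dominated splittings persist. So there is $\eta>0$ such that every field within $\eta$ of $X$ in $C^1$ is $m$-expanding.

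Choose $G$ so that the PEs carry $(X,\eta)$. Then $\mathcal R$ consists of the equilibrium, which has $d$ unstable directions, and the chain recurrent set of the flow on $\Sigma$. Adding the normal directions of $\Sigma$ to $E^{cs}$ shows that $G$ is $m$-expanding. $\square$

## 5 Appendix: A Priori Estimates

We prove Proposition 2.1. The order of the estimates is that of [CT]; see [K] for single exponential bounds without noise. Put $V=U-\sigma Z=(V^v,V^\theta)$ and $\zeta=\sigma\|Z\|_{12}$. With $u=u_U$ and a pressure $p_s$ independent of $z$,
$$\partial_tV+u\cdot\nabla V-\Delta V+(\nabla_hp_s,0)=G-\sigma u\cdot\nabla Z+(-2\nabla_h\partial_z^{-1}\theta,\varrho w).\tag{5.1}$$
Local well-posedness and smoothing follow from (2.2) and its higher order analogues.

### 5.1 Energy estimate

We use a background profile, as in [FMT]. Let $\bar\theta(z)$ be smooth, odd and periodic, with $\bar\theta'=\varrho$ outside the $\delta$-neighborhood of $\pi\mathbb Z$ and $|\bar\theta'|\le C/\delta$. Put $\Theta=V^\theta-\bar\theta$. Since $w_V$ and $\Theta$ vanish on $\pi\mathbb Z$,
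$$\Big|\int(\varrho-\bar\theta')w_V\Theta\Big|\le C\delta\|\nabla V^v\|\|\nabla\Theta\|.$$
The buoyancy term $2\int\Theta w_V$ is at most $\frac14\|\nabla V^v\|^2+C\|\nabla\Theta\|^2$.

Set $\mathcal Y=\|V^v\|^2+b\|\Theta\|^2$. Choose $b$ large and then $\delta$ small, so that the dissipation absorbs both terms. The terms containing $u\cdot\nabla Z$ are at most $C\zeta(\|V\|_1+\zeta)\mathcal Y^{1/2}$. If we allow an additional force $k(t)$ in (5.1), we obtain
$$\mathcal Y'+c\|V\|_1^2+(c-C\zeta^2)\mathcal Y\le C(1+\zeta^2+\|k\|^2).\tag{5.2}$$

### 5.2 Higher norms

**Lemma 5.1.** *Let $\mathcal E=1+\sup_{[-1,1]}\zeta^2+\int_{-1}^1\|U\|_1^2dt$. Then $\sup_{[0,1]}\|U\|_{10}\le e^{C\mathcal E}$.*

*Proof.* Write $\mathcal P$ for quantities bounded by $e^{C\mathcal E}$, and $|\cdot|_p$ for the $L^p$-norm. Each of the finitely many steps below discards a short fixed initial time interval.

*Estimates of $V$ in $L^p$.* Since $w=-\operatorname{div}_h\partial_z^{-1}v$, the right side of (5.1) has the form $\operatorname{div}_hF_1+F_0$, where
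$$|F_i|_p\le C(1+\zeta)(1+|U|_p),\qquad|\partial_zF_i|_p\le C(1+\zeta)(1+|U|_p+|\partial_zv|_p).$$
The field $\nabla_hp_s$ is a two-dimensional singular integral of the vertical mean of $\operatorname{div}_h(v\otimes v)$. So for $p>2$,
$$|p_s|_p\le C|\nabla_hp_s|_{2p/(p+2)}\le C|v|_p\|\nabla v\|.$$
Test (5.1) with $|V|^{p-2}V$ and integrate by parts in the terms with $p_s$ and $F_1$. For $y=|V|_p^p+(1+\sup\zeta)^p$ this gives
$$y'+c\int|V|^{p-2}|\nabla V|^2\le C(1+\zeta^2+\|U\|_1^2)\,y.$$
At some early time $|V|_6\le C\mathcal E$, so $|V|_6\le\mathcal P$ afterwards. The dissipation then gives a time at which $|V|_{18}\le\mathcal P$, and this bound persists too.

*Estimates of $q=\partial_zV^v$ in $L^{12}$.* The equation for $q$ has no pressure:
$$\partial_tq+u\cdot\nabla q-\Delta q=-\partial_zv\cdot\nabla_hV^v+(\operatorname{div}_hv)q+\partial_z(\operatorname{div}_hF_1^v+F_0^v).$$
Test with $|q|^{10}q$, write $\partial_zv=q+\sigma\partial_zZ^v$, and move the horizontal derivatives off $V^v$, $v$ and $F_1$. With $\mathcal D=\int|q|^{10}|\nabla q|^2$ and $y=|q|_{12}^{12}$,
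$$y'+c\mathcal D\le C\int(|v|+|V|)^2|q|^{12}+\mathcal P(1+y)\le\tfrac c2\mathcal D+\mathcal P(1+y).$$
The last step uses the $L^6$ bound and interpolation for $|q|^6$ in $L^3$. Integration by parts in $z$ gives $y\le C|V|_{12}\,y^{5/12}\mathcal D^{1/2}$, that is, $\mathcal D\ge y^{7/6}/\mathcal P$. Thus $y'\le\mathcal P-y^{7/6}/\mathcal P$. After a fixed delay $y\le\mathcal P$, whatever its initial value.

*First derivatives.* Let $W^{s,p}$ denote the Bessel potential spaces, and put $X=\|V^v\|_{W^{1,12}}+\|V^\theta\|_{W^{1/2,12}}$. The previous bounds give $|u\cdot\nabla v|_6+|u\theta|_6\le\mathcal P(1+X)$. Use Duhamel's formula, writing $u\cdot\nabla\theta=\operatorname{div}(u\theta)$:
$$X(t)\le\mathcal P(t-t_0)^{-1/2}+\mathcal P\int_{t_0}^t(t-s)^{-7/8}(1+X(s))\,ds.$$
On an interval of length $\mathcal P^{-C}$ the integral is absorbed in $\sup_s(s-t_0)^{1/2}X(s)$. As $t_0$ is arbitrary, $X\le\mathcal P$. In particular $|\theta|_\infty\le\mathcal P$.

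*Higher derivatives.* Duhamel's formula now bounds, in turn, $\theta$ in $W^{0.9,12}$, $v$ in $W^{1.8,6}$ and $\theta$ in $W^{1.7,6}$. For $s>\frac32$ the space $W^{s-1,6}$ is an algebra. So a bound on $U$ in $W^{s,6}$ controls the nonlinearity in $W^{s-1,6}$, and hence $U$ in $W^{s+1/2,6}$. Each step has polynomial cost. Since $Z\in W^{11,6}$, we reach $\mathcal H^{10}$. $\square$

The same proof works on any time interval, after any positive delay. Together with (5.2), it gives global existence.

### 5.3 The attractor and the moments

For small $\sigma$ we have $C\,\mathbb E\zeta^2<c$ in (5.2). The ergodic theorem and Lemma 5.1 then give a pullback absorbing ball in $\mathcal H^{10}$. It is compact in $\mathcal H^4$, so the random attractor exists [CDF]. The same estimates prove the assertion for $\sigma=0$.

The attractor depends only on the past of the noise. It therefore supports an invariant measure whose sample measures depend only on the past [CF]. The two-sided extension of this measure is a stationary solution in the sense of Definition 2.1.

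Now let $U$ be any stationary solution. Choose $M$ so large that the set $\mathcal S$ of noise paths with
$$\|Z(t)\|_{12}^2+\int_t^1\|Z\|_{12}^2\,ds\le M(2-t)\quad\text{for all }t\le1$$
has probability at least $\frac12$. By Borell's inequality [B], almost every noise path is the sum of a path in $\mathcal S$ and a Cameron–Martin path $\int k$ of norm at most $r$, where $r$ has a Gaussian tail.

The components of $k$ are fractional integrals of order $H-\frac12$ of square integrable functions. The Hardy–Littlewood–Sobolev inequality gives $\|k\|_{L^{1/(1-H)}(\mathbb R;\mathcal H)}\le Cr$; for $H=\frac12$ this is immediate. Since $1/(1-H)\ge2$, we have $\int_t^{t+1}\|k\|^2\le Cr^2$ for all $t$.

Apply (5.2) with the process $Z$ of the path in $\mathcal S$ and with additional force $\sigma k$. Take $\sigma^2M$ small, and integrate from a sequence of times tending to $-\infty$ along which $\|U\|$ is bounded. This gives $\int_{-1}^1\|U\|_1^2dt\le C(1+\sigma^2r^2)$. With the original process $Z$ we therefore have
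$$\mathcal E\le C\Big(1+\sigma^2r^2+\sigma^2\sup_{[-1,1]}\|Z\|_{12}^2\Big).$$

Lemma 5.1 and (5.1) bound $V$ in $C^1([0,1];\mathcal H^8)$ by $e^{C\mathcal E}$. Hence $K\le e^{C\mathcal E}+\sigma\|Z\|_{C^\nu([0,1];\mathcal H^8)}$. The Gaussian tail of $r$ and Fernique's theorem give $\mathbb EK^{12}\le C$ for $\sigma\le\sigma_0$. This proves Proposition 2.1. $\square$

## Bibliography

[A] A. Agresti, Lagrangian chaos and unique ergodicity for stochastic primitive equations, preprint, 2025.

[B] C. Borell, The Brunn–Minkowski inequality in Gauss space, Invent. Math. 30 (1975).

[BB] A. Blessing (Neamţu), D. Blömker, Finite-time Lyapunov exponents for SPDEs with fractional noise, arXiv:2309.12189.

[BBP] J. Bedrossian, A. Blumenthal, S. Punshon-Smith, A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations, Invent. Math. 227 (2022).

[BBY] L. A. Bianchi, D. Blömker, M. Yang, Additive noise destroys the random attractor close to bifurcation, arXiv:1603.05500.

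[BP] J. Bedrossian, S. Punshon-Smith, Chaos in stochastic 2d Galerkin–Navier–Stokes, Comm. Math. Phys. 405 (2024).

[CDF] H. Crauel, A. Debussche, F. Flandoli, Random attractors, J. Dynam. Differential Equations 9 (1997).

[CF] H. Crauel, F. Flandoli, Attractors for random dynamical systems, Probab. Theory Related Fields 100 (1994).

[CT] C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, Ann. of Math. 166 (2007).

[F] N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979).

[FGQ] G. Froyland, C. González-Tokman, A. Quas, Hilbert space Lyapunov exponent stability, Trans. Amer. Math. Soc. 372 (2019).

[FMT] C. Foias, O. Manley, R. Temam, Attractors for the Bénard problem: existence and physical bounds on their fractal dimension, Nonlinear Anal. 11 (1987).

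[GH] B. Guo, D. Huang, 3D stochastic primitive equations of the large-scale ocean: global well-posedness and attractors, Comm. Math. Phys. 286 (2009).

[GKVZ] N. Glatt-Holtz, I. Kukavica, V. Vicol, M. Ziane, Existence and regularity of invariant measures for the three dimensional stochastic primitive equations, J. Math. Phys. 55 (2014).

[GMR] N. Glatt-Holtz, J. C. Mattingly, G. Richards, On unique ergodicity in nonlinear stochastic partial differential equations, J. Stat. Phys. 166 (2017).

[Ha] M. Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion, Ann. Probab. 33 (2005).

[He] D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

[HPRY] M. Hairer, S. Punshon-Smith, T. Rosati, J. Yi, Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier–Stokes equations, arXiv:2411.10419.

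[HPS] M. Hirsch, C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

[Hu] M. Hurley, Chain recurrence, semiflows, and gradients, J. Dynam. Differential Equations 7 (1995).

[J] N. Ju, The global attractor for the solutions to the 3D viscous primitive equations, Discrete Contin. Dyn. Syst. 17 (2007).

[K] T. Kashiwabara, Single exponential $H^1$-upper bounds for the primitive equations, arXiv:2601.09183.

[L] B. Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

[LiLL] Q. Lin, R. Liu, K. Lu, Spectral gap for the stochastic primitive equations under degenerate Brownian forcing, arXiv:2610.05814.

[LLL] Z. Lian, R. Liu, K. Lu, Unique ergodicity for the projective process of the 2D Navier–Stokes equation with nondegenerate noise, arXiv:2608.18075.

[LTW] J.-L. Lions, R. Temam, S. Wang, New formulations of the primitive equations of atmosphere and applications, Nonlinearity 5 (1992).

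[LY] F. Ledrappier, L.-S. Young, Stability of Lyapunov exponents, Ergodic Theory Dynam. Systems 11 (1991).

[M] J. Milnor, Lectures on the h-Cobordism Theorem, Princeton Univ. Press, 1965.

[NS] The Navier–Stokes equations are chaotic, preprint, arXiv:2612.09214.

[P] P. Poláčik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, J. Differential Equations 89 (1991).

[PR] S. Punshon-Smith, T. Rosati, Unique ergodicity of projective cocycles over the 2D stochastic Navier–Stokes equations, arXiv:2609.01697.

[R] D. Ruelle, Characteristic exponents and invariant manifolds in Hilbert space, Ann. of Math. 115 (1982).

[SLB] A. Schlüter, D. Lortz, F. Busse, On the stability of steady finite amplitude convection, J. Fluid Mech. 23 (1965).

[V] S. Vakulenko, Strange attractors for Oberbeck–Boussinesq model, arXiv:1901.01254.

[Z] G. Zhou, Random attractor of the 3D viscous primitive equations driven by fractional noises, J. Differential Equations 266 (2019), 7569–7637; arXiv:1604.05376.
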